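\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{Rema}{Remark}

\newcommand{\DD}{\textnormal{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}

\title[Critical incompressible limit]{A short proof of the incompressible limit for the 2D isentropic Euler system in the critical Besov space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Hmidi and Sulaiman on the low Mach number limit of the planar isentropic Euler system with ill-prepared data in $B^2_{2,1}$. The acoustic waves are estimated directly in the critical norm, by means of a damped Duhamel formula. The vorticity is estimated by dividing it by the density. The argument also improves the theorem: for any bounded family of data in $B^2_{2,1}$, the lifespan is at least of order $\log\log\frac1\eps$ and the acoustic part decays like a power of the Mach number $\eps$. The global solution of the limit system is constructed along the way.
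\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The velocity $u$ and the density $\rho>0$ of an ideal isentropic gas filling the plane obey the equations
$$
\rho(\partial_tu+u\cdot\nabla u)+\nabla\rho^\gamma=0,\qquad \partial_t\rho+\dive(\rho u)=0,
$$
where $\gamma>1$. To describe slow motions near the state $(u,\rho)=(0,1)$, one puts $\bar\gamma=\frac{\gamma-1}2$ and combines the symmetrization of Makino, Ukai and Kawashima \cite{MUK} with a change of scale:
$$
u(t,x)=\eps\sqrt\gamma\,v_\eps(\eps\sqrt\gamma\,t,x),\qquad \rho^{\bar\gamma}(t,x)=1+\eps\bar\gamma\,c_\eps(\eps\sqrt\gamma\,t,x).
$$
Here $\eps\in(0,1]$ is the Mach number. The new unknown $U_\eps=(v_\eps,c_\eps)$ solves
\begin{equation}\label{C}
\left\{\begin{array}{l}
\partial_tv_\eps+v_\eps\cdot\nabla v_\eps+\bar\gamma c_\eps\nabla c_\eps+\frac1\eps\nabla c_\eps=0,\\[2pt]
\partial_tc_\eps+v_\eps\cdot\nabla c_\eps+\bar\gamma c_\eps\dive v_\eps+\frac1\eps\dive v_\eps=0,\\[2pt]
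U_\eps|_{t=0}=U_{0,\eps}=(v_{0,\eps},c_{0,\eps}),
\end{array}\right.
\end{equation}
and the expected limit as $\eps\to0$ is the incompressible Euler system
\begin{equation}\label{E}
\partial_tv+v\cdot\nabla v+\nabla p=0,\qquad \dive v=0,\qquad v|_{t=0}=v_0.
\end{equation}
We write $\QQ=\nabla\Delta^{-1}\dive$ and $\PP=\mathrm{Id}-\QQ$, and we call $(\QQ v_\eps,c_\eps)$ the acoustic part of the solution.

For smooth well-prepared data, whose acoustic part is small from the start, the limit was justified by Klainerman and Majda \cite{KM81,KM82}. Ukai \cite{U} treated ill-prepared data in the whole space by exploiting the dispersion of sound waves. Strichartz estimates later allowed Dutrifoy and Hmidi \cite{DH} to reach Yudovich solutions, and Hassainia \cite{Has} to reach certain unbounded vorticities, from smooth data whose norms may blow up slowly with $\eps$. For fixed $\eps$, smooth solutions can break down in finite time \cite{R,S}, so the size of the lifespan is part of the problem.

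We are concerned with the space $B^2_{2,1}$, which embeds in the Lipschitz class and has the same scaling. Vishik \cite{V} proved that \eqref{E} is globally well-posed in this space. The corresponding incompressible limit is due to Hmidi and Sulaiman \cite{HS}, who built on the work of Hmidi \cite{H} on axisymmetric flows. Our aim is to give a simpler proof of their main theorem, which we state with two explicit bounds added.

\begin{thm}\label{main}
Assume that the data $(U_{0,\eps})_{0<\eps\le1}$ satisfy
\begin{equation}\label{hyp}
\sum_{q\ge-1}2^{2q}\sup_{0<\eps\le1}\|\Delta_qU_{0,\eps}\|_{L^2}<+\infty.
\end{equation}
Then \eqref{C} has a unique solution $U_\eps\in\mathcal C([0,T_\eps];B^2_{2,1})$, where $T_\eps>0$ and, for some $C_0>0$ and all small $\eps$,
\begin{equation}\label{rates}
T_\eps\ge C_0^{-1}\log\log\frac1\eps,\qquad \|(\dive v_\eps,\nabla c_\eps)\|_{L^1_{T_\eps}L^\infty}\le C_0\,\eps^{\frac15}.
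\end{equation}
If moreover $\PP v_{0,\eps}\to v_0$ in $L^2$, then \eqref{E} has a unique solution $v\in\mathcal C(\RR_+;B^2_{2,1})$, and
$$
\lim_{\eps\to0}\|\PP v_\eps-v\|_{L^\infty_TB^2_{2,1}}=0\qquad\text{for every }T>0.
$$
\end{thm}

\begin{Rema}
\begin{enumerate}
\item In \cite[Theorem 1]{HS}, the place of \eqref{rates} is taken by the assertions that $T_\eps\to+\infty$ and that the acoustic norm tends to zero. The rates obtained there depend on the decay of the series \eqref{hyp} and can be arbitrarily slow.
\item We shall see in Theorem \ref{general} that \eqref{rates} holds for every bounded family in $B^2_{2,1}$. That theorem also contains the weighted version \cite[Theorem 3]{HS}.
\end{enumerate}
\end{Rema}

Let us explain the two difficulties of the critical setting, and how we shorten their treatment.

The first is a loss of derivatives in the acoustic estimate. To bound the gradient of the acoustic part by the Strichartz inequality, one needs the nonlinear terms in $B^{7/4}_{2,1}$, and they only lie in $B^1_{2,1}$. In \cite{H,HS} this is overcome by constructing a weight adapted to the data and interpolating between low and high frequencies. We simply add $2^q\Delta_qW$ to both sides of the wave equation satisfied by a dyadic block $\Delta_qW$. The propagator acquires a factor $e^{-2^qt}$, and H\"older's inequality in time gains exactly the missing $2^{-3q/4}$. The added source term costs one derivative, as the nonlinearity already does. This is a smooth form of a known device, the use of Strichartz estimates on time intervals whose length depends on the frequency. It goes back to Bahouri and Chemin \cite{BC} and Tataru \cite{Ta}; see also \cite{BGT}, and especially the work of Koch and Tzvetkov \cite{KoT} on the Benjamin--Ono equation.

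The second is that, at this regularity, a bound on $\|\omega_\eps\|_{L^\infty}$ is not known to control the solution, where $\omega_\eps=\partial_1v^2_\eps-\partial_2v^1_\eps$. One needs an estimate of Vishik's type, linear in $\|\nabla v_\eps\|_{L^1_tL^\infty}$. In \cite{HS} it is derived for a general compressible transport equation, from product and composition laws and from transport estimates in Besov spaces of positive and negative index. We use instead the classical fact that the specific vorticity, that is, the vorticity divided by the density, is constant along trajectories; see \cite{LS,Z} for its use in other questions on this system. At low Mach number the density is close to $1$ in $W^{1,\infty}$, so compressibility only affects constants. We then transport the dyadic pieces of the initial vorticity separately, an idea of Vishik \cite{V} and of Hmidi and Keraani \cite{HK} which is also used in \cite{HS}. Since this vorticity lies in $B^1_{2,1}$, three elementary bounds on each piece suffice.

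The two estimates reduce the lifespan problem to a linear Gronwall inequality. Apart from basic Littlewood--Paley theory, we quote only the local existence theorem for fixed $\eps$ and the Strichartz inequality for the free wave equation. In particular we do not use Vishik's global existence theorem, which follows from Theorem \ref{main} on taking $U_{0,\eps}=(v_0,0)$.

Section \ref{tools} fixes the notation. Section \ref{prel} contains the energy and acoustic estimates, and Section \ref{log} the estimate of the vorticity. In Section \ref{proofs} we state and prove the general result and deduce Theorem \ref{main}.

\section{Basic Tools}\label{tools}

The letter $C$ denotes constants that depend at most on $\bar\gamma$, and $X\lesssim Y$ means $X\le CY$. The facts recalled in this section can be found in \cite[Chapter 2]{BCD}.

\subsection{Littlewood-Paley operators}
Fix a smooth radial function $\chi$ with values in $[0,1]$, equal to $1$ for $|\xi|\le\frac34$ and supported in $\{|\xi|\le\frac43\}$. Then $\varphi=\chi(\cdot/2)-\chi$ is supported in $\{\frac34\le|\xi|\le\frac83\}$. We set
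$$
\Delta_q=0\ \ (q\le-2),\qquad\Delta_{-1}=\chi(\DD),\qquad\Delta_q=\varphi(2^{-q}\DD)\ \ (q\ge0),\qquad S_q=\sum_{j\le q-1}\Delta_j.
$$
These operators are bounded on every $L^p$, uniformly in $q$. Sums over dyadic indices start at $-1$. We use Bernstein's inequalities in the following form.

\begin{lem}\label{bern}
Let $m$ be smooth on $\RR^2\setminus\{0\}$ and homogeneous of degree zero. With constants that may depend on $m$, we have for $q\ge-1$ and $p\in[1,\infty]$
$$
\|\nabla\Delta_qf\|_{L^p}\lesssim2^q\|\Delta_qf\|_{L^p},\qquad\|m(\DD)\Delta_qf\|_{L^\infty}\lesssim2^q\|\Delta_qf\|_{L^2},
$$
and for $q\ge0$
$$
\|m(\DD)\Delta_qf\|_{L^\infty}\lesssim\min\big(\|f\|_{L^\infty},\,2^{-q}\|\nabla f\|_{L^\infty}\big).
$$
\end{lem}

\subsection{Besov spaces}
The space $B^s_{p,1}$ is defined by the norm $\|f\|_{B^s_{p,1}}=\sum_q2^{qs}\|\Delta_qf\|_{L^p}$, and $L^r_TX$ stands for $L^r(0,T;X)$. The space $B^1_{2,1}$ is an algebra, and
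$$
B^1_{2,1}\hookrightarrow H^1\cap B^0_{\infty,1},\qquad B^0_{\infty,1}\hookrightarrow\mathcal C_b,\qquad B^2_{2,1}\hookrightarrow B^1_{\infty,1}\hookrightarrow\mathcal C^1_b.
$$
Fourier multipliers with bounded symbols, such as $\PP$ and $\QQ$, are bounded on $B^s_{2,1}$.

We shall also use the weighted norms of \cite{H,HS}. They play no role in the proof of \eqref{rates}, and for the rest of Theorem \ref{main} we only need the explicit weights $\min(1,2^{q-N})$.

\begin{defi}
Let $K\ge1$. A \emph{$K$-profile} is a positive sequence $(\Psi(q))_{q\ge-1}$ such that $\Psi(q)\le\Psi(q+1)\le K\Psi(q)$ for all $q$. A \emph{profile} is a $K$-profile for some $K$. We set
$$
\|f\|_{B^{2,\Psi}_{2,1}}=\sum_q\Psi(q)2^{2q}\|\Delta_qf\|_{L^2}.
$$
\end{defi}

\section{Preliminaries}\label{prel}

In this section $\eps$ is fixed and we omit it from the unknowns. For $U=(v,c)$ and $U'=(v',c')$ let
$$
\cL U=(\nabla c,\dive v),\qquad\cN(U,U')=v\cdot\nabla U'+\bar\gamma c\,\cL U'=\sum_{k=1}^2A_k(U)\partial_kU'.
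$$
The operator $\cL$ is skew-adjoint on $L^2$, and the matrices $A_k(U)$ are symmetric and linear in $U$. System \eqref{C} reads
\begin{equation}\label{sym}
\partial_tU+\tfrac1\eps\cL U+\cN(U,U)=0.
\end{equation}
We put
$$
V(t)=\int_0^t\|\nabla U(\tau)\|_{L^\infty}d\tau.
$$
The local theory of symmetric hyperbolic systems \cite[Section 4.3]{BCD} gives the following. \emph{For every $U_0\in B^2_{2,1}$, system \eqref{sym} has a unique maximal solution
$$
U\in\mathcal C([0,T^*);B^2_{2,1})\cap\mathcal C^1([0,T^*);B^1_{2,1}),
$$
and if $T^*<+\infty$ then $V(t)\to+\infty$ as $t\to T^*$.} In the two propositions below, $U$ is this solution and $T<T^*$.

\subsection{Energy estimates}
The following estimate is classical for $\Psi\equiv1$, and its weighted form is due to Hmidi \cite{H}. We include a proof, which also shows that the constant depends on $\Psi$ only through $K$.

\begin{prop}\label{energy}
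For every $K$-profile $\Psi$,
$$
\sum_q\Psi(q)2^{2q}\|\Delta_qU\|_{L^\infty_TL^2}\le\|U_0\|_{B^{2,\Psi}_{2,1}}\,e^{CK^2V(T)}.
$$
\end{prop}

\begin{proof}
Fix $q$, and set $U^\flat=S_{q-2}U$ and $\widetilde U=\sum_{|j-q|\le2}\Delta_jU$. The function $U^\flat$ vanishes if $q\le1$, and otherwise has its spectrum in $\{|\xi|\le2^q/3\}$. Hence $\Delta_q\cN(U^\flat,U)=\Delta_q\cN(U^\flat,\widetilde U)$. Since $\Delta_q\widetilde U=\Delta_qU$, we get
$$
\big(\partial_t+\tfrac1\eps\cL\big)\Delta_qU+\cN(U^\flat,\Delta_qU)=\sum_k[A_k(U^\flat),\Delta_q]\partial_k\widetilde U-\Delta_q\cN(U-U^\flat,U).
$$
Writing $\Delta_q$ as a convolution and using the mean value theorem gives $\|[a,\Delta_q]g\|_{L^2}\lesssim2^{-q}\|\nabla a\|_{L^\infty}\|g\|_{L^2}$. Thus both terms on the right are bounded in $L^2$ by $C\|\nabla U\|_{L^\infty}\sum_{j\ge q-2}\|\Delta_jU\|_{L^2}$. Now take the scalar product with $\Delta_qU$. The term in $\frac1\eps$ disappears, and an integration by parts bounds the contribution of $\cN(U^\flat,\Delta_qU)$ by $C\|\nabla U\|_{L^\infty}\|\Delta_qU\|_{L^2}^2$. Therefore, for $t\le T$,
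$$
\|\Delta_qU\|_{L^\infty_tL^2}\le\|\Delta_qU_0\|_{L^2}+C\int_0^t\|\nabla U\|_{L^\infty}\sum_{j\ge q-2}\|\Delta_jU\|_{L^2}\,d\tau.
$$
As $\sum_{q\le j+2}\Psi(q)2^{2q}\lesssim K^2\Psi(j)2^{2j}$, summation yields
$$
\sum_q\Psi(q)2^{2q}\|\Delta_qU\|_{L^\infty_tL^2}\le\|U_0\|_{B^{2,\Psi}_{2,1}}+CK^2\int_0^t\|\nabla U\|_{L^\infty}\|U\|_{B^{2,\Psi}_{2,1}}\,d\tau.
$$
If $\Psi$ is bounded, the right-hand side is finite and Gronwall's lemma concludes the proof. In general, apply this to the $K$-profiles $\min(\Psi,n)$ and let $n\to+\infty$.
\end{proof}

\subsection{Strichartz estimates}
We recall the Strichartz inequality for free waves in the plane; see \cite{GV,KT} or \cite[Chapter 8]{BCD}.

\begin{lem}\label{stri}
If $\lambda>0$ and $g\in L^2(\RR^2)$ has its spectrum in $\{|\xi|\le3\lambda\}$, then
$$
\|e^{-it|\DD|}g\|_{L^4(\RR;L^\infty)}\lesssim\lambda^{\frac34}\|g\|_{L^2}.
$$
\end{lem}

The inequality is usually stated for an annulus. The case of a ball follows by summing over dyadic annuli, because the exponent $\frac34$ is positive. From it we deduce an acoustic estimate with no loss of regularity.

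\begin{prop}\label{acoustic}
We have
$$
\|(\QQ v,c)\|_{L^1_TB^1_{\infty,1}}\lesssim\eps^{\frac14}(1+T)\big(1+\|U\|_{L^\infty_TB^2_{2,1}}\big)^2.
$$
\end{prop}

\begin{proof}
As in \cite{HS}, we pass to a complex unknown. Let $\Pi U=(\QQ v,c)$ and $\mathcal R=\Pi-i|\DD|^{-1}\cL$, which is a multiplier with bounded symbol. From $\Pi\cL=\cL$ and $\cL^2=\Delta\Pi$ we get $\mathcal R\cL=i|\DD|\mathcal R$. Hence $W=\mathcal RU$ has real part $(\QQ v,c)$ and solves
$$
\big(\partial_t+\tfrac i\eps|\DD|\big)W=G,\qquad G=-\mathcal R\,\cN(U,U).
$$
Since $B^1_{2,1}$ is an algebra,
\begin{equation}\label{WG}
\|W\|_{B^2_{2,1}}\lesssim\|U\|_{B^2_{2,1}},\qquad\|G\|_{B^1_{2,1}}\lesssim\|U\|_{B^2_{2,1}}^2.
\end{equation}
Fix $q\ge-1$ and write $\lambda=2^q$, $W_q=\Delta_qW$, $G_q=\Delta_qG$. We add $\lambda W_q$ to both sides of the equation for $W_q$. Duhamel's formula then reads
\begin{equation}\label{duhamel}
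W_q(t)=H(t)W_q(0)+\int_0^tH(t-s)(G_q+\lambda W_q)(s)\,ds,\qquad H(t)=e^{-\lambda t}e^{-it|\DD|/\eps}.
\end{equation}
If $g$ has its spectrum in $\{|\xi|\le3\lambda\}$, H\"older's inequality and Lemma \ref{stri}, rescaled in time, give
$$
\int_0^\infty\|H(t)g\|_{L^\infty}dt\le\|e^{-\lambda t}\|_{L^{4/3}(\RR_+)}\|e^{-it|\DD|/\eps}g\|_{L^4(\RR;L^\infty)}\lesssim\lambda^{-\frac34}\,\eps^{\frac14}\lambda^{\frac34}\|g\|_{L^2}=\eps^{\frac14}\|g\|_{L^2}.
$$
By \eqref{duhamel} and Fubini's theorem,
$$
\|W_q\|_{L^1_TL^\infty}\lesssim\eps^{\frac14}\big(\|W_q(0)\|_{L^2}+\|G_q\|_{L^1_TL^2}+2^q\|W_q\|_{L^1_TL^2}\big).
$$
Multiplying by $2^q$ and summing, we obtain
$$
\|W\|_{L^1_TB^1_{\infty,1}}\lesssim\eps^{\frac14}\big(\|W(0)\|_{B^1_{2,1}}+\|G\|_{L^1_TB^1_{2,1}}+\|W\|_{L^1_TB^2_{2,1}}\big),
$$
and the result follows from \eqref{WG}.
\end{proof}

\section{Logarithmic estimate}\label{log}

The vorticity and the density solve the same continuity equation, and the next statement takes advantage of this. Its hypotheses are more restrictive than those of the transport estimate \cite[Theorem 2]{HS}, but they hold in our problem, and the conclusion contains no exponential factor.

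\begin{thm}\label{vort}
Let $v\in\mathcal C([0,T];\mathcal C^1_b)$. Let $\rho\in\mathcal C^1([0,T]\times\RR^2)$ and $f\in\mathcal C([0,T];B^1_{2,1})$ satisfy
$$
\partial_t\rho+\dive(\rho v)=0,\qquad\partial_tf+\dive(fv)=0,
$$
and assume that
\begin{equation}\label{rho}
\tfrac12\le\rho\le2,\qquad|\nabla\rho|\le1.
\end{equation}
Then, for $t\le T$ and $m$ as in Lemma \ref{bern}, we have $\|f(t)\|_{L^\infty}\le4\|f(0)\|_{L^\infty}$ and
$$
\|m(\DD)f(t)\|_{B^0_{\infty,1}}\le C_m\|f(0)\|_{B^1_{2,1}}\Big(1+\int_0^t\|\nabla v(\tau)\|_{L^\infty}d\tau\Big).
$$
\end{thm}

\begin{proof}
Fix $t$ and put $\ell=\int_0^t\|\nabla v\|_{L^\infty}d\tau$. The flow $\psi_t$ of $v$ is a $\mathcal C^1$ diffeomorphism. By Liouville's formula and Gronwall's lemma,
$$
\det\nabla\psi_t=\frac{\rho(0)}{\rho(t)\circ\psi_t}\le4,\qquad\|\nabla\psi_t^{-1}\|_{L^\infty}\lesssim e^{\ell}.
$$
The equation shows that $f\in\mathcal C([0,T];H^1)\cap\mathcal C^1([0,T];L^2)$. So the chain rule applies to $f/\rho$, and $(\partial_t+v\cdot\nabla)(f/\rho)=0$. Thus
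$$
f(t)=\rho(t)\,\Big(\frac{f(0)}{\rho(0)}\Big)\circ\psi_t^{-1},
$$
which gives the $L^\infty$ bound. We decompose
$$
f(t)=\sum_jf_j,\qquad f_j=\rho(t)\,\Big(\frac{\Delta_jf(0)}{\rho(0)}\Big)\circ\psi_t^{-1},
$$
and set $a_j=2^j\|\Delta_jf(0)\|_{L^2}$. By Lemma \ref{bern}, $\|\Delta_jf(0)\|_{L^\infty}\lesssim a_j$ and $\|\nabla\Delta_jf(0)\|_{L^\infty}\lesssim2^ja_j$. A change of variables, the chain rule and \eqref{rho} now give
$$
\|f_j\|_{L^2}\lesssim2^{-j}a_j,\qquad\|f_j\|_{L^\infty}\lesssim a_j,\qquad\|\nabla f_j\|_{L^\infty}\lesssim2^je^{\ell}a_j.
$$
In particular the series converges in $L^2$. We apply Lemma \ref{bern} once more, with the first bound if $q\le j$ and with the other two if $q>j$, in which case $q\ge0$. This yields
$$
\sum_q\|m(\DD)\Delta_qf_j\|_{L^\infty}\le C_m\,a_j\Big(\sum_{q\le j}2^{q-j}+\sum_{q>j}\min\big(1,2^{j-q}e^{\ell}\big)\Big)\le C_m\,a_j\Big(4+\frac{\ell}{\log2}\Big).
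$$
It remains to sum over $j$, since $\sum_ja_j=\|f(0)\|_{B^1_{2,1}}$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{General statement}
We restore the index $\eps$ and write $V_\eps(t)=\|\nabla U_\eps\|_{L^1_tL^\infty}$.

\begin{thm}\label{general}
There is an absolute constant $A>0$ with the following property. Let $M\ge1$, assume that $\|U_{0,\eps}\|_{B^2_{2,1}}\le M$ for all $\eps\in(0,1]$, and set, for small $\eps$,
$$
T_\eps=\frac1{2AM}\log\log\frac1\eps.
$$
\begin{enumerate}
\item There is $\eps_0=\eps_0(M,\bar\gamma)>0$ such that, for $\eps\le\eps_0$, system \eqref{C} has a unique solution $U_\eps\in\mathcal C([0,T_\eps];B^2_{2,1})$. For $t\le T_\eps$ it satisfies
$$
\|(\QQ v_\eps,c_\eps)\|_{L^1_{T_\eps}B^1_{\infty,1}}\le\eps^{\frac15},\qquad V_\eps(t)\le2e^{AMt},\qquad\|\omega_\eps(t)\|_{L^\infty}\le CM.
$$
If $U_{0,\eps}\in B^{2,\Psi}_{2,1}$ for a $K$-profile $\Psi$, then $U_\eps\in\mathcal C([0,T_\eps];B^{2,\Psi}_{2,1})$ and
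\begin{equation}\label{growth}
\|U_\eps(t)\|_{B^{2,\Psi}_{2,1}}\le\|U_{0,\eps}\|_{B^{2,\Psi}_{2,1}}\exp\big(CK^2e^{AMt}\big).
\end{equation}
\item Suppose that $\PP v_{0,\eps}\to v_0$ in $L^2$ and that
\begin{equation}\label{tail}
\tau_N:=\sup_{0<\eps\le1}\sum_{q\ge N}2^{2q}\|\Delta_qU_{0,\eps}\|_{L^2}\longrightarrow0\qquad\text{as }N\to+\infty.
\end{equation}
Then \eqref{E} has a unique solution $v\in\mathcal C(\RR_+;B^2_{2,1})$, and $\PP v_\eps\to v$ in $L^\infty_TB^2_{2,1}$ for every $T>0$.
\item Suppose that $\PP v_{0,\eps}\to v_0$ in $L^2$ and that the data are bounded in $B^{2,\Psi}_{2,1}$, for a profile $\Psi$ tending to infinity. Then $\PP v_\eps\to v$ in $L^\infty_TB^{2,\widetilde\Psi}_{2,1}$ for every $T>0$ and every profile $\widetilde\Psi$ such that $\widetilde\Psi(q)/\Psi(q)\to0$.
\end{enumerate}
\end{thm}

\begin{Rema}
\begin{enumerate}
\item For data bounded in $B^{2,\Psi}_{2,1}$ with $\Psi\to+\infty$, the lifespan found in \cite{HS} is of order $\log\log\Psi(\log\frac1\eps)$, and the acoustic bound is a negative power of $\Psi(\log\frac1\eps)$. A profile grows at most exponentially, so part (1) implies both.
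\item Part (2) needs some condition such as \eqref{tail}. Already at $t=0$, a bounded family in $B^2_{2,1}$ may converge in $L^2$ without converging in $B^2_{2,1}$.
\end{enumerate}
\end{Rema}

\subsection{Proof of Theorem \ref{main}}
Under \eqref{hyp} the data are bounded in $B^2_{2,1}$, and $\tau_N$ is at most the remainder of the convergent series \eqref{hyp}. Parts (1) and (2) of Theorem \ref{general} therefore apply. They give all the assertions, because
$$
\|(\dive v_\eps,\nabla c_\eps)\|_{L^\infty}\lesssim\|(\QQ v_\eps,c_\eps)\|_{B^1_{\infty,1}}.
$$
For $\eps>\eps_0$ we take for $T_\eps$ any positive time smaller than the maximal one. \qed

\subsection{Lifespan of the solutions}
We prove part (1) of Theorem \ref{general}.

\begin{proof}
With $\nabla^\perp=(-\partial_2,\partial_1)$ we have $\nabla\PP v_\eps=\nabla\nabla^\perp\Delta^{-1}\omega_\eps$. The constant $A$ is the one that Theorem \ref{vort} produces for this multiplier in \eqref{lip} below; it does not depend on $M$, $\eps$ or time. In what follows, ``$\eps$ small'' refers to a threshold depending only on $M$ and $\bar\gamma$.

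Let $T^*_\eps$ be the maximal time of existence. Consider $T\le T_\eps$ such that $T<T^*_\eps$ and
\begin{equation}\label{boot}
\|U_\eps\|_{L^\infty_TB^2_{2,1}}\le\eps^{-\frac1{50}}.
\end{equation}
Since $\frac14-\frac2{50}>\frac15$, Proposition \ref{acoustic} gives, for $\eps$ small,
\begin{equation}\label{small}
\|(\QQ v_\eps,c_\eps)\|_{L^1_TB^1_{\infty,1}}\le C(1+T_\eps)\,\eps^{\frac14-\frac2{50}}\le\eps^{\frac15}.
\end{equation}
By \eqref{boot} we also have $\eps\|c_\eps\|_{L^\infty_TW^{1,\infty}}\lesssim\eps^{49/50}$. Hence, for $\eps$ small, the density
$$
\rho_\eps=(1+\eps\bar\gamma c_\eps)^{1/\bar\gamma}
$$
is well defined, belongs to $\mathcal C^1([0,T]\times\RR^2)$ and satisfies \eqref{rho}. The second equation of \eqref{C} can be written
$$
(\partial_t+v_\eps\cdot\nabla)(1+\eps\bar\gamma c_\eps)=-\bar\gamma(1+\eps\bar\gamma c_\eps)\dive v_\eps,
$$
which is $\partial_t\rho_\eps+\dive(\rho_\eps v_\eps)=0$. The curl of the first equation is $\partial_t\omega_\eps+\dive(\omega_\eps v_\eps)=0$, and $\|\omega_\eps(0)\|_{B^1_{2,1}}\lesssim M$. Theorem \ref{vort} thus gives, for $t\le T$,
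\begin{equation}\label{lip}
\|\omega_\eps(t)\|_{L^\infty}\le CM,\qquad\|\nabla\PP v_\eps(t)\|_{L^\infty}\le AM\big(1+V_\eps(t)\big).
\end{equation}
Now $U_\eps=(\QQ v_\eps,c_\eps)+(\PP v_\eps,0)$. So \eqref{small} and \eqref{lip} imply, for $\eps$ small,
$$
V_\eps(t)\le1+AM\int_0^t\big(1+V_\eps(\tau)\big)d\tau.
$$
By Gronwall's lemma and the definition of $T_\eps$,
\begin{equation}\label{V}
1+V_\eps(t)\le2e^{AMt}\le2\sqrt{\log(1/\eps)}.
\end{equation}
Proposition \ref{energy} with $\Psi\equiv1$ then yields, for $\eps$ small,
$$
\|U_\eps\|_{L^\infty_TB^2_{2,1}}\le Me^{C\sqrt{\log(1/\eps)}}\le\tfrac12\,\eps^{-\frac1{50}}.
$$
This improves \eqref{boot}, and the improved bound holds at time zero. By continuity, \eqref{boot} holds for every $T\le T_\eps$ with $T<T^*_\eps$. Then \eqref{V} and the blow-up criterion show that $T^*_\eps>T_\eps$. Consequently \eqref{small}, \eqref{lip} and \eqref{V} are valid with $T=T_\eps$.

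Finally, Proposition \ref{energy} and \eqref{V} give \eqref{growth}. If $U_{0,\eps}\in B^{2,\Psi}_{2,1}$, they also show that $\sum_q\Delta_qU_\eps$ converges normally in $\mathcal C([0,T_\eps];B^{2,\Psi}_{2,1})$, whence the continuity in time.
\end{proof}

\subsection{Incompressible limit}
We prove parts (2) and (3) of Theorem \ref{general}. As in \cite{HS}, convergence in $L^2$ is combined with a uniform control of the high frequencies. Here we apply this scheme to the Cauchy criterion, so that the limit need not be known in advance. The weights used for the high frequencies are a simple case of Tao's frequency envelopes \cite{Tao}.

\begin{proof}
Fix $T>0$ and consider only those $\eps\le\eps_0$ for which $T_\eps\ge T$. Constants denoted by $C_T$ may depend on $T$ and $M$, but not on $\eps$ or $N$. By \eqref{growth} and Proposition \ref{acoustic},
$$
\|U_\eps\|_{L^\infty_TB^2_{2,1}}\le C_T,\qquad\|\QQ v_\eps\|_{L^1_TB^1_{\infty,1}}\le C_T\,\eps^{\frac14}.
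$$
Let $u_\eps=\PP v_\eps$. Since $\PP$ annihilates gradients,
\begin{equation}\label{approx}
\partial_tu_\eps+\PP(u_\eps\cdot\nabla u_\eps)=r_\eps,\qquad r_\eps=-\PP\big(\QQ v_\eps\cdot\nabla u_\eps+v_\eps\cdot\nabla\QQ v_\eps\big),
\end{equation}
and
$$
\|r_\eps\|_{L^1_TL^2}\lesssim\|v_\eps\|_{L^\infty_TH^1}\|\QQ v_\eps\|_{L^1_TB^1_{\infty,1}}\le C_T\,\eps^{\frac14}.
$$
The difference $w=u_\eps-u_{\eps'}$ solves $\partial_tw+\PP(u_\eps\cdot\nabla w+w\cdot\nabla u_{\eps'})=r_\eps-r_{\eps'}$. As $w$ and $u_\eps$ are divergence free, the $L^2$ energy estimate gives
\begin{equation}\label{stab}
\|w\|_{L^\infty_TL^2}\le e^{\|\nabla u_{\eps'}\|_{L^1_TL^\infty}}\big(\|w(0)\|_{L^2}+\|r_\eps-r_{\eps'}\|_{L^1_TL^2}\big).
\end{equation}
Hence $\|w\|_{L^\infty_TL^2}\to0$ as $\eps,\eps'\to0$.

For $N\ge1$, apply \eqref{growth} to the $2$-profile $\Psi_N(q)=\min(1,2^{q-2N})$. It equals $1$ for $q\ge2N$ and is at most $2^{-N}$ for $q<N$. So, for $t\le T$,
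$$
\sum_{q\ge2N}2^{2q}\|\Delta_qU_\eps(t)\|_{L^2}\le C_T\|U_{0,\eps}\|_{B^{2,\Psi_N}_{2,1}}\le C_T\big(2^{-N}M+\tau_N\big).
$$
Since $\PP$ commutes with $\Delta_q$ and is bounded on $L^2$, it follows that
$$
\|w\|_{L^\infty_TB^2_{2,1}}\le C2^{4N}\|w\|_{L^\infty_TL^2}+C_T\big(2^{-N}M+\tau_N\big).
$$
Letting first $\eps,\eps'\to0$ and then $N\to+\infty$, we see that $(u_\eps)$ is a Cauchy family in $\mathcal C([0,T];B^2_{2,1})$. Its limit $v$ is divergence free and $v(0)=v_0$. Passing to the limit in \eqref{approx} gives $\partial_tv+\PP(v\cdot\nabla v)=0$, which is \eqref{E}. The estimate \eqref{stab}, written for two solutions of this equation, shows that $v$ is the only solution in $\mathcal C([0,T];B^2_{2,1})$. As $T$ is arbitrary, part (2) is proved.

In the situation of part (3), $\tau_N\le\Psi(N)^{-1}\sup_\eps\|U_{0,\eps}\|_{B^{2,\Psi}_{2,1}}$, so part (2) applies. By \eqref{growth}, the family $(u_\eps)$ is bounded in $L^\infty_TB^{2,\Psi}_{2,1}$ by some number $B$. By Fatou's lemma, $v$ obeys the same bound. Therefore
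$$
\|u_\eps-v\|_{L^\infty_TB^{2,\widetilde\Psi}_{2,1}}\le\widetilde\Psi(N)\|u_\eps-v\|_{L^\infty_TB^2_{2,1}}+2B\sup_{q\ge N}\frac{\widetilde\Psi(q)}{\Psi(q)},
$$
and we conclude by letting $\eps\to0$ and then $N\to+\infty$.
\end{proof}

\end{document}
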